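# Short proofs of the Baudoin–Nualart limit theorems for planar fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

## 1. Results and prior work

Fix $H\in(\frac12,1)$. Let $W=W^1+iW^2$, where $W^1,W^2$ are independent continuous centred Gaussian processes with covariance
$$R(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).$$
Let $B=B^1+iB^2=z_0+W$, where $z_0=x_1+ix_2$. Integrals written with $d$ are pathwise Riemann–Stieltjes integrals.

Baudoin and Nualart [1] label no result as their main theorem. Their concluding and hardest result is Proposition 22, which is Theorem 1 below. The results announced in their abstract are Propositions 8 and 16, which form Theorem 2. We prove both theorems in full. Theorem 1 needs only Sections 2 and 3.

**Theorem 1.** *For any $z_0\in\mathbb C$, let*
$$Z_t=\int_1^t\frac{B^2_s\,dB^1_s-B^1_s\,dB^2_s}{s^{2H}}.$$
*As $t\to\infty$, $Z_t/\sqrt{\log t}$ converges in law to $N(0,\sigma^2)$, where*
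$$\sigma^2=4H(2H-1)\int_0^1\Big(y^{-2H}R(y,1)-H\log\frac1y-H\beta\Big(\frac y{1-y}\Big)\Big)(1-y)^{2H-2}\,dy$$
*and $\beta(y)=\int_0^1(1-x)^{2H-1}(x+y)^{-2H}dx$.*

**Theorem 2.** *Let $z_0\ne0$.*

*(a) Almost surely, $B$ never vanishes and $B_t=z_0\exp\int_0^t dB_s/B_s$ for all $t\geq 0$.*

*(b) Almost surely, as $t\to\infty$,*
$$\frac1{\log t}\int_0^t\frac{dB_s}{B_s}\to H,\qquad \frac1{\log t}\int_0^t\frac{ds}{|B_s|^{1/H}}\to\frac{\Gamma(1-\frac1{2H})}{2^{1/(2H)}}.$$

*(c) For each $t$, the local divergence integral $\int_0^t\delta B_s/B_s$ exists and almost surely equals $\int_0^t dB_s/B_s$.*

### Previously known proofs

The proof of Theorem 1 in [1] derives a partial differential equation for the characteristic function by repeated Malliavin integration by parts. It then estimates a remainder and analyses the equation at infinity.

The natural alternative today is the fourth moment theorem of Nualart and Peccati [2]. It requires a Wiener chaos representation, the asymptotic variance, and a contraction or fourth cumulant estimate. One could also change time and adapt a central limit theorem for functionals of stationary Gaussian processes [3, 4]. Both routes import a general central limit theorem. I know of no later published proof of these particular statements, but I could not search the literature.

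The proof of Theorem 2 in [1] uses the fractional Itô formula, a separate polarity argument, a cited transience theorem, an estimate by fractional derivatives, and the ergodic theorem.

### What is new

The contribution is the proofs.

* **Theorem 1 is proved without any central limit theorem, Malliavin calculus, chaos expansion or spectral theory.** Up to an error bounded in $L^1$, $Z_t$ is exactly Gaussian given one coordinate, and its conditional variance obeys a weak law of large numbers. The proof also expresses $\sigma^2$ as the integral of a square, which shows that $\sigma^2>0$.
* **In Theorem 2, one deterministic counting lemma replaces the polarity argument and the fractional calculus.** Transience becomes a consequence, and no Itô formula is needed.

The logarithmic time change is due to Lamperti [5]. See [6] for its application to fractional Brownian motion and [7] for its use in winding problems. Conditioning on one coordinate is a classical device for Lévy's stochastic area. The idea of applying the ergodic theorem in Theorem 2(b) comes from [1].

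### Standard tools

* **Kolmogorov's criterion.** A continuous Gaussian process with $\mathbb E|\xi_s-\xi_t|^2\le C|s-t|^{2H}$ on a compact interval is Hölder of every order below $H$, and its Hölder constants have all moments.
* **Young integration [8].** For paths that are Hölder of order above $\frac12$, Riemann–Stieltjes sums converge and the ordinary rules of calculus hold.

Theorem 2 also uses Birkhoff's ergodic theorem and, in (c), the basic properties of the divergence recalled there. No result of [1] is used.

## 2. Logarithmic time

Put
$$U_u=X_u+iY_u=e^{-Hu}W_{e^u},\qquad u\in\mathbb R.$$
Since $R$ is homogeneous of degree $2H$, the processes $X$ and $Y$ are independent stationary centred Gaussian processes of variance $1$. Let $r$ be their common covariance function, which is even.

For $0\le y\le1$, set
$$g(y)=R(y,1),\qquad h(y)=2Hg(y)-yg'(y)=H\big(1-(1-y)^{2H-1}\big).$$
For $u>0$ and $y=e^{-u}$, we have $r(u)=y^{-H}g(y)$. Differentiating with $\frac d{du}=-y\frac d{dy}$ gives
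$$Hr-r'=y^{1-H}g'(y),\qquad Hr+r'=y^{-H}h(y),\qquad H^2r-r''=y^{1-H}h'(y).\tag{1}$$
We read off three facts.

* Since $g$ and $h$ are $O(y)$, both $r$ and $r'$ are $O(e^{-(1-H)u})$.
* We have $r'(0+)=h(1)-Hg(1)=0$, so $r$ is $C^1$ on $\mathbb R$.
* Since $\int_0^1y^{-H}(1-y)^{2H-2}dy<\infty$, the even function $k=-r''$ is integrable on $\mathbb R$.

In particular $r'$ is absolutely continuous, and therefore
$$\mathbb E[(X_b-X_a)(X_d-X_c)]=\int_a^b\!\!\int_c^dk(u-v)\,dv\,du.\tag{2}$$
Integration by parts also gives
$$J:=\int_0^\infty k(u)r(u)\,du=\int_0^\infty r'(u)^2\,du>0.\tag{3}$$

## 3. Proof of Theorem 1

Write $t=e^T$ and $A_T=\int_0^TY_u\,dX_u$.

**Step 1: $Z_t-2A_T$ is bounded in $L^1$.** With $s=e^u$ we have $dW^1_s=e^{Hu}(dX_u+HX_u\,du)$, and likewise for $W^2$. The $du$ terms cancel, leaving
$$s^{-2H}(W^2\,dW^1-W^1\,dW^2)=Y\,dX-X\,dY=2Y\,dX-d(XY).$$
The starting point contributes $\int_1^ts^{-2H}dM_s$ to $Z_t$, where $M=x_2W^1-x_1W^2$. Integrating this term by parts, we get
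$$Z_t-2A_T=X_0Y_0-X_TY_T+t^{-2H}M_t-M_1+2H\int_1^ts^{-2H-1}M_s\,ds.$$
This is bounded in $L^1$ because $\mathbb E|X_uY_u|\le1$ and $\mathbb E|M_s|\le|z_0|s^H$.

**Step 2: condition on $Y$.** Given $Y$, a Riemann sum $\sum_jY_{u_j}(X_{u_{j+1}}-X_{u_j})$ for $A_T$ is centred Gaussian. By (2) and the continuity of $Y$, its conditional variance converges, as the mesh tends to $0$, to
$$V_T=\int_0^T\!\!\int_0^TY_uY_v\,k(u-v)\,du\,dv.$$
Hence $V_T\ge0$, and bounded convergence gives
$$\mathbb E\,e^{i\lambda A_T}=\mathbb E\,e^{-\lambda^2V_T/2},\qquad\lambda\in\mathbb R.\tag{4}$$

**Step 3: the law of large numbers for $V_T$.** By symmetry,
$$\frac{V_T}T=2\int_0^\infty k(w)\,m_T(w)\,dw,\qquad m_T(w)=\frac1T\int_0^{(T-w)^+}Y_uY_{u+w}\,du.$$
Fix $w$. The stationary process $u\mapsto Y_uY_{u+w}$ has mean $r(w)$. By the formula for the product of four Gaussian variables, its covariance at lag $u$ is
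$$c_w(u)=r(u)^2+r(u+w)r(u-w),$$
which tends to $0$ as $u\to\infty$. Therefore
$$\mathbb E\,m_T(w)\to r(w),\qquad \operatorname{Var}m_T(w)\le\frac2T\int_0^T|c_w(u)|\,du\to0.$$
So $\mathbb E|m_T(w)-r(w)|$ tends to $0$, and it is always at most $2$. Since $k$ is integrable, dominated convergence gives $V_T/T\to2J$ in $L^1$. By (4),
$$\mathbb E\,e^{2i\lambda A_T/\sqrt T}=\mathbb E\,e^{-2\lambda^2V_T/T}\to e^{-4\lambda^2J}.$$
Together with Step 1, this proves that
$$\frac{Z_t}{\sqrt{\log t}}\ \xrightarrow{\ \text{law}\ }\ N(0,8J),\qquad 8J=8\int_0^\infty r'(u)^2\,du.$$

**Step 4: $8J$ is the constant stated in [1].** We have
$$g'(\theta)=H\big(\theta^{2H-1}+(1-\theta)^{2H-1}\big),\qquad h'(y)=H(2H-1)(1-y)^{2H-2}.$$
Substituting $\theta=y+(1-y)x$ in the definition of $\beta$ gives
$$H\log\frac1y+H\beta\Big(\frac y{1-y}\Big)=\int_y^1\theta^{-2H}g'(\theta)\,d\theta.$$
Insert this into the definition of $\sigma^2$ and use Fubini's theorem with $h(0)=0$. This yields
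$$\sigma^2=4\int_0^1y^{-2H}(gh'-g'h)\,dy,$$
where both terms are integrable because $g$ and $h$ are $O(y)$. Finally, put $y=e^{-u}$ and use (1) and (3):
$$\sigma^2=4\int_0^\infty\big[r(H^2r-r'')-(Hr-r')(Hr+r')\big]du=4\int_0^\infty\big(kr+(r')^2\big)\,du=8J.\qquad\blacksquare$$

## 4. Proof of Theorem 2

**Lemma.** *Let $p>1$ and $G>0$, and let $f:[a,b]\to\mathbb C$ satisfy*
$$|f(s)-f(t)|\le G|s-t|^{1/p},\qquad f(a)\neq0,\qquad I:=\int_a^b|f(s)|^{-p}ds<\infty.$$
*Then $f$ has no zero, and every continuous logarithm $\ell$ of $f$ satisfies*
$$\sup_{a\le t\le b}|\ell(t)-\ell(a)|\le1+(3G)^pI.$$

*Proof.* Put $\tau_0=a$. Given $\tau_j$ with $\rho_j=|f(\tau_j)|>0$, let $\tau_{j+1}$ be the first later time, if there is one, at which $|f-f(\tau_j)|=\rho_j/2$. Then $\rho_{j+1}>0$.

A completed step $[\tau_j,\tau_{j+1}]$ has length at least $(\rho_j/(2G))^p$, and $|f|\le3\rho_j/2$ on it. It therefore contributes at least $(3G)^{-p}$ to $I$. So $[a,b]$ consists of at most $(3G)^pI$ completed steps and one unfinished step.

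On each step $|f/f(\tau_j)-1|\le\frac12$. Hence $f\ne0$ and $|\ell-\ell(\tau_j)|\le\log2<1$ there. Summing over the steps gives the bound. $\square$

Fix $p\in(1/H,2)$. The paths of $B$ and $U$ are locally Hölder of order $1/p>\frac12$. Since $W_1$ has a bounded density in the plane,
$$\sup_{z\in\mathbb C}\mathbb E|z+W_1|^{-q}<\infty\qquad(0<q<2).\tag{5}$$

### Proof of (a)

By (5) and scaling, $\mathbb E|B_s|^{-p}\le Cs^{-Hp}$. So the Lemma almost surely applies to $B$ on every interval $[1/n,n]$, and $B$ never vanishes. The same argument shows that $W$ has no zero on $(0,\infty)$, so $U$ never vanishes either.

Let $L$ be a continuous logarithm of $B$. Along fine partitions of $[0,t]$,
$$\Delta L=\Delta B/B+O(|\Delta B|^2)$$
uniformly, and $\sum|\Delta B|^2\to0$ because $2/p>1$. Thus $L_t-L_0=\int_0^t dB_s/B_s$, which proves (a).

### Proof of (b)

We first recall why the unit time shift $S$ of $U$ is ergodic. Let $\xi,\eta$ be finite real linear combinations of values of $X$ and $Y$. Since $r$ vanishes at infinity,
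$$\mathbb E\big[e^{i\xi}e^{i\eta\circ S^n}\big]=\mathbb Ee^{i\xi}\;\mathbb Ee^{i\eta}\;e^{-\operatorname{Cov}(\xi,\eta\circ S^n)}\to\mathbb Ee^{i\xi}\;\mathbb Ee^{i\eta}.$$
These exponentials span a dense subspace of $L^2$, so $S$ is mixing and hence ergodic.

Let $\ell$ be a continuous logarithm of $U$. Its increments do not depend on the branch, so they are stationary. Put $K_n=\sup_{0\le u\le1}|\ell(n+u)-\ell(n)|$, and let $G$ be the $1/p$-Hölder constant of $U$ on $[0,1]$. The Lemma gives
$$\mathbb EK_0\le1+3^p\int_0^1\mathbb E\big[G^p|U_u|^{-p}\big]du.$$
This is finite by Hölder's inequality and (5) with $q\in(p,2)$, because $G$ has all moments and $U_u$ has the law of $W_1$.

Almost surely, then, $K_n/n\to0$ by Borel–Cantelli, and $\ell(n)/n\to\mathbb E[\ell(1)-\ell(0)]$ by Birkhoff's theorem. This mean is zero, because the time reversal $u\mapsto1-u$ preserves the law of $U$ and changes the sign of $\ell(1)-\ell(0)$. Hence $\ell(T)/T\to0$ almost surely as $T\to\infty$ through real values.

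Now $H\log t+\ell(\log t)$ is a continuous logarithm of $W_t$. In particular $|W_t|=t^{H+o(1)}\to\infty$, so $B_t/W_t\to1$. Every continuous logarithm of $B/W$ is therefore bounded on $[1,\infty)$, and
$$L_t=H\log t+\ell(\log t)+O(1)=(H+o(1))\log t.$$
This is the first limit.

For the second, Birkhoff's theorem for integer $T$, with monotonicity of the integral between integers, gives almost surely
$$\frac1T\int_1^{e^T}\frac{ds}{|W_s|^{1/H}}=\frac1T\int_0^T\frac{du}{|U_u|^{1/H}}\to\int_0^\infty\rho^{1-1/H}e^{-\rho^2/2}d\rho=\frac{\Gamma(1-\frac1{2H})}{2^{1/(2H)}}.$$
Since $B_s/W_s\to1$ and $1/B$ is locally bounded, we may replace $W$ by $B$ and the lower limit $1$ by $0$.

### Proof of (c)

Let $\mathcal H$ be the completion of the step functions for the inner product $\langle\mathbf 1_{[0,s]},\mathbf 1_{[0,t]}\rangle=R(s,t)$. Let $D^j$ and $\delta^j$ be the Malliavin derivative and divergence with respect to $W^j$, extended complex-linearly. By definition, $\int v\,\delta B=\delta^1(v)+i\delta^2(v)$. We use three basic facts, valid for any isonormal Gaussian process [9, §1.3].

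1. For $F\in\mathbb D^{1,2}$ and $\varphi\in\mathcal H$, we have $\delta^j(F\varphi)=FW^j(\varphi)-\langle D^jF,\varphi\rangle$.
2. The operator $\delta^j$ is continuous from $\mathbb D^{1,2}(\mathcal H)$ to $L^2(\Omega)$.
3. Suppose $\Omega_n\uparrow\Omega$ almost surely and $v=v^n$ on $\Omega_n$, with $v^n\in\mathbb D^{1,2}(\mathcal H)$. Then the local divergence is well defined by $\delta^j(v)=\delta^j(v^n)$ on $\Omega_n$.

Take $\Omega_n=\{\min_{[0,t]}|B|>1/n\}$. By (a), $\Omega_n\uparrow\Omega$ almost surely. Fix $n$, and choose a smooth bounded $\phi:\mathbb C\to\mathbb C$ with bounded derivatives such that $\phi(z)=1/z$ for $|z|>1/n$. Let $v=\phi(B)\mathbf 1_{[0,t]}$, and let $v^\pi$ be its left-endpoint step approximation along a partition $\pi=(s_m)$ of $[0,t]$.

Since $D^j\phi(B_s)=\partial_j\phi(B_s)\mathbf 1_{[0,s]}$, fact 1 gives
$$\int v^\pi\,\delta B=\sum_m\phi(B_{s_m})(B_{s_{m+1}}-B_{s_m})-\sum_m\big(R(s_m,s_{m+1})-R(s_m,s_m)\big)\,(\partial_1\phi+i\partial_2\phi)(B_{s_m}).$$
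On $\Omega_n$ the second sum vanishes by the Cauchy–Riemann equations, and the first tends to $\int_0^t dB_s/B_s$ as the mesh tends to $0$.

It remains to pass to the limit on the left. The map $s\mapsto\phi(B_s)$ is continuous into $\mathbb D^{1,2}$. Also $L^2[0,t]$ embeds continuously in $\mathcal H$, because the inner product is given by the locally integrable convolution kernel $H(2H-1)|s-s'|^{2H-2}$. Thus $v\in\mathbb D^{1,2}(\mathcal H)$ and
$$\|v^\pi-v\|^2_{\mathbb D^{1,2}(\mathcal H)}\le C_t\int_0^t\|v^\pi_s-v_s\|_{\mathbb D^{1,2}}^2\,ds\to0.$$
By fact 2, $\int v\,\delta B=\int_0^t dB_s/B_s$ almost surely on $\Omega_n$. Fact 3 now gives (c). $\blacksquare$

## References

Bibliographic details are from memory.

1. F. Baudoin and D. Nualart, Notes on the two-dimensional fractional Brownian motion, *Ann. Probab.* 34 (2006).
2. D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, *Ann. Probab.* 33 (2005).
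3. P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983).
4. F. Avram, On bilinear forms in Gaussian random variables and Toeplitz matrices, *Probab. Theory Related Fields* 79 (1988).
5. J. Lamperti, Semi-stable stochastic processes, *Trans. Amer. Math. Soc.* 104 (1962).
6. P. Cheridito, H. Kawaguchi and M. Maejima, Fractional Ornstein–Uhlenbeck processes, *Electron. J. Probab.* 8 (2003).
7. P. Le Doussal, Y. Etzioni and B. Horovitz, Winding of planar Gaussian processes, *J. Stat. Mech.* (2009).
8. L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936).
9. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
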